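\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{lm}[df]{Lemma}
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{co}[df]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hLL}{\widehat{\mathcal{L}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Multi--time equations with continuous convex Hamiltonians]{On the solvability of multi--time Hamilton--Jacobi equations\\ with continuous convex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the multi--time Hamilton--Jacobi equation of two continuous convex Hamiltonians has a viscosity solution for every initial datum if and only if their flows commute in the completion of the space of Lagrangian submanifolds for Viterbo's spectral distance. The same method shows that the convergence of the viscosity solutions of convex equations is equivalent to the spectral convergence of the flows. We also show that the vanishing of the Poisson bracket almost everywhere does not imply solvability, even for locally Lipschitz and strictly convex Hamiltonians.
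\end{abstract}

\maketitle

\section*{Introduction}

A Hamiltonian $H$ on the cotangent bundle of a closed manifold $M$ generates two evolutions. One acts on functions, through the Cauchy problem
\begin{equation}\label{HJ}\tag{HJ}
\partial_t u+H(x,D_xu)=0\quad\hbox{in $(0,+\infty)\times M$},\qquad u(0,\cdot)=u_0 .
\end{equation}
The other acts on Lagrangian submanifolds, through the Hamiltonian flow. While the solution is smooth they carry the same information, because the flow transports the graph of $Du_0$ onto the graph of $D_xu(t,\cdot)$. Past that time, or when $H$ is only continuous, weak notions are needed.\smallskip

For functions, the weak notion is that of {\em viscosity solution} \cite{CL}. If $H$ is convex and superlinear in the momentum, this solution is given by the Lax--Oleinik semigroup, that is, by minimizing the action.\smallskip

For Lagrangian submanifolds, the weak notion rests on Viterbo's {\em spectral distance} \cite{V92}. This distance is controlled by the uniform norm of the Hamiltonian. Hence, as Humili\`ere \cite{Hu} observed, a continuous Hamiltonian still has a flow on the completed space. The graph selector turns this flow into the {\em variational solution} of Chaperon, Sikorav and Viterbo. By a theorem of Zhukovskaya \cite{Zh}, the two solutions agree in the convex case; see \cite{Ro2,Wei} for what happens otherwise.\smallskip

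For a convex Hamiltonian the semigroup can thus be read off from the flow. It appears to be a small part of it, since it only involves minimizers, while the flow involves orbits of every Morse index. For a Tonelli Hamiltonian nothing is lost, because each orbit is made of short minimizers. For a continuous one there are no orbits, and those of its smooth approximations may minimize only for times that tend to zero.\smallskip

This gap matters for the {\em multi--time Hamilton--Jacobi equation}
\begin{equation}\label{MT}\tag{MT}
\begin{cases}
\partial_t u+H(x,D_xu)=0&\quad\hbox{in $(0,+\infty)^2\times M$},\\
\partial_s u+G(x,D_xu)=0&\quad\hbox{in $(0,+\infty)^2\times M$},\\
u(0,0,\cdot)=u_0&\quad\hbox{on $M$}.
\end{cases}
\end{equation}
Lions and Rochet \cite{LR} solved it for convex Hamiltonians independent of $x$. Barles and Tourin \cite{BT} showed that, for convex Hamiltonians of class $C^1$, solvability for all data is governed by the vanishing of the Poisson bracket
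$$
\{H,G\}:=\partial_pH\cdot\partial_xG-\partial_pG\cdot\partial_xH ;
$$
a contact version has been given by Jin \cite{Jin}. Davini and Zavidovique \cite{DZ15} proved that convexity cannot be dispensed with: when $H$ and $-G$ are commuting Tonelli Hamiltonians, there is typically no viscosity solution at all.

Below the class $C^1$, sufficient conditions are known. Motta and Rampazzo \cite{MR} treated locally Lipschitz Hamiltonians, by means of nonsmooth Lie brackets for the underlying control problems. Cardin and Viterbo \cite{CV} said that $H$ and $G$ {\em $C^0$--commute} if they are uniform limits of smooth Hamiltonians whose brackets tend uniformly to zero, and they solved \eqref{MT} under this hypothesis. Their argument goes through the commutation of the flows in the completed space, a property they call {\em $c$--commutation}. In the absence of a criterion, the weak KAM theory of continuous commuting Hamiltonians \cite{DZ13} takes the solvability of \eqref{MT} as the very definition of commutation.

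This leaves open what solvability means for the Hamiltonian dynamics. Is it a property of the minimizers only, or does it force the whole flows to commute?\smallskip

We prove that it does. For continuous convex Hamiltonians, \eqref{MT} is solvable for all data if and only if the flows commute in the completed space (Theorem \ref{main}). In particular, solvability is preserved by Hamiltonian changes of variables that respect convexity, even by merely continuous ones. The more elementary candidate for a criterion fails: we construct locally Lipschitz, strictly convex Hamiltonians whose bracket vanishes almost everywhere and for which \eqref{MT} is not solvable (Theorem \ref{example}).

The same method gives a second result. For convex Hamiltonians with common growth bounds and a continuous limit, the viscosity solutions converge if and only if the flows converge for the spectral distance (Theorem \ref{convergence}). The first convergence is the one expressed by the $\Gamma$--convergence of the actions, see \cite{Kr}, and a kinship between the two was pointed out in \cite{CV}. Spectral convergence for oscillating Hamiltonians was obtained by Viterbo, without convexity, in periodic and in stationary ergodic media \cite{V23,V21}. In Theorem \ref{convergence} the oscillations are arbitrary.\smallskip

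The obstacle to Theorem \ref{main} is one of orders of magnitude. To exchange the two flows up to time $1$, one has to exchange about $\tau^{-2}$ pieces of length $\tau$, and on each piece the flow is described by minimizers only up to an error $o(\tau)$. We arrange the exchanges in $\tau^{-1}$ rounds. A spectral invariant is a minimax over families of curves whose dimension $k$ does not depend on $\tau$, and we show that the error has to be paid only $O(k)$ times in each round. The last point adapts a device from the theory of closed geodesics, which consists in modifying a family of curves one piece at a time, see Bangert \cite{Ba} and Gromov \cite{Gr}. Spectral invariants were compared with minimal actions, for Tonelli Hamiltonians, in \cite{MVZ,V23}.\smallskip

The paper is divided into three sections. The first one recalls the two weak theories and states a minimax formula that connects them. The second one deals with the multi--time equation and the third one with convergence. The minimax formula is proved in the Appendix.

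\section{Preliminaries}

We work on the flat torus $M=\T^n$, whose distance is written $|x-y|$. A {\em Hamiltonian} is a continuous function on $\T^n\times\R^n$. It is {\em coercive} if its sublevels are compact. We call it {\em convex} if it is convex in $p$ and
\begin{equation}\label{bounds}
\alpha(|p|)\le H(x,p)\le\beta(|p|)\qquad\hbox{for all $(x,p)\in\T^n\times\R^n$},
\end{equation}
where $\alpha,\beta$ are continuous superlinear functions. Its Lagrangian $L_H(x,v):=\sup_p\,(p\cdot v-H(x,p))$ is then continuous, convex in $v$, and satisfies similar bounds that depend only on $\alpha,\beta$.

\subsection{Viscosity solutions}

A {\em word} is a formal product $w=H_1^{t_1}\cdots H_m^{t_m}$ of convex Hamiltonians with positive durations. It is read chronologically from left to right, and letters of duration zero are omitted. Set $T_w:=t_1+\dots+t_m$. The action $A_w(\gamma)$ of an absolutely continuous curve $\gamma:[0,T_w]\to\T^n$ is obtained by integrating $L_{H_1}(\gamma,\dot\gamma)$ during the first $t_1$ units of time, $L_{H_2}(\gamma,\dot\gamma)$ during the next $t_2$, and so on. We put
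$$
h_w(x,y):=\inf\{A_w(\gamma):\gamma(0)=x,\ \gamma(T_w)=y\},\qquad
S_wu(y):=\inf_{x}\big(u(x)+h_w(x,y)\big).
$$
For a single letter we write $S^t_H$ instead of $S_{H^t}$, so that $S_w=S_{H_m}^{t_m}\circ\dots\circ S_{H_1}^{t_1}$. The next facts are classical, see \cite[Section 2.2]{DZ13} and \cite[Section 1.1]{DZ15}.

\begin{pr}\label{classical}
Let $H$ be a convex Hamiltonian satisfying \eqref{bounds}, and let $t>0$.
\begin{itemize}
\item[(i)] The infimum defining $h_{H^t}(x,y)$ is attained. If $h_{H^t}(x,y)\le Ct$, the minimizers are Lipschitz, with a constant depending only on $C,\alpha,\beta$.
\item[(ii)] The function $h_{H^t}$ is Lipschitz, with a constant depending only on $t,\alpha,\beta$.
\item[(iii)] The operators $S^t_H$ form a semigroup, are monotone and commute with constants. For Lipschitz $u_0$, the function $S^t_Hu_0(x)$ is Lipschitz in $(t,x)$, and it is the only uniformly continuous viscosity solution of \eqref{HJ}.
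\end{itemize}
\end{pr}

We record two consequences. By (ii), the operator $S_w$ determines its kernel:
\begin{equation}\label{kernel}
h_w(x,y)=S_w\big(\ell\,|\cdot-x|\big)(y)\qquad\hbox{if $\ell$ is a Lipschitz constant for $h_w$.}
\end{equation}
Next, let $\psi\in C^2(\T^n)$ and let $f$ be a mollification of $H(\cdot,D\psi)$. Comparison with the functions $\psi-tf\pm\e t$ gives
\begin{equation}\label{expansion}
S^t_H\psi=\psi-tH(\cdot,D\psi)+o(t)\qquad\hbox{as $t\to0^+$},
\end{equation}
uniformly on $\T^n$ and for $\psi$ in a bounded subset of $C^2(\T^n)$.

\subsection{Variational solutions and the spectral distance}

Let $\LL$ be the set of Lagrangian submanifolds of $\T^n\times\R^n$ that are Hamiltonian isotopic to the zero section, each one equipped with a primitive of $p\,dx$. For smooth $u$, we denote by $\Lambda_u$ the graph of $Du$ with the primitive $u$. If $H$ is smooth and its flow $\varphi^t_H$ is complete, this flow acts on $\LL$, the primitive being increased by the integral of $p\,dx-H\,dt$ along the orbits.

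Each $\Lambda\in\LL$ has a {\em generating function quadratic at infinity} \cite{Si}. This is a smooth function $F(x,\xi)$, with $\xi$ in a finite--dimensional space, which differs from a nondegenerate quadratic form in $\xi$ by a function bounded in $C^1$, for which $0$ is a regular value of $\partial_\xi F$, and such that
$$
\Lambda=\{(x,\partial_xF(x,\xi)):\partial_\xi F(x,\xi)=0\},
$$
the primitive being given by the values of $F$. Homology is always taken with coefficients in $\Z_2$. Let $a_-$ be the class of a point in $\T^n$ and $a_+$ the fundamental class. If $F_0,F_1$ generate $\Lambda_0,\Lambda_1$, the {\em spectral invariants} $c_-(\Lambda_0,\Lambda_1)\le c_+(\Lambda_0,\Lambda_1)$ are the minimax values of $F_0(x,\xi)-F_1(x,\eta)$ associated with $a_-$ and $a_+$ through the Thom isomorphism. We use the following results \cite{V92,Th}, see also \cite{CV,V22}.

\begin{Th}\label{spectral}
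The numbers $c_\pm$ do not depend on the generating functions. Moreover:
\begin{itemize}
\item[(i)] $d:=\max\{c_+,-c_-\}$ is a distance on $\LL$, and $c_\pm$ are $1$--Lipschitz in each variable;
\item[(ii)] Hamiltonian flows act on $\LL$ by isometries, and for smooth $H,G$ with complete flows
$$
d(\varphi^t_H\Lambda,\varphi^t_G\Lambda)\le|t|\,\sup\big\{|H-G|(z):z\in\varphi^r_H\Lambda,\ r\hbox{ between $0$ and $t$}\big\}.
$$
\end{itemize}
\end{Th}

If the primitives are forgotten, one is left with Viterbo's distance $c_+-c_-$. We denote by $\hLL$ the completion of $(\LL,d)$, to which $c_\pm$ extend by continuity. The next lemma is Humili\`ere's construction \cite{Hu}, written for coercive Hamiltonians.

\begin{lm}\label{flow}
Every coercive Hamiltonian $H$ defines a one--parameter group $(\Phi^t_H)_{t\in\R}$ of isometries of $\hLL$, with continuous orbits, such that $\varphi^t_{H_j}\to\Phi^t_H$ pointwise whenever smooth Hamiltonians $H_j$ with complete flows converge locally uniformly to $H$. If coercive Hamiltonians $H_j$ converge locally uniformly to $H$, then $\Phi^t_{H_j}\to\Phi^t_H$ pointwise.
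\end{lm}

\begin{proof}
Let $\Lambda\in\LL$ lie in $\{H\le a\}$, and take $j$ so large that $|H_j-H|<1$ on $\{H\le a+3\}$. By conservation of $H_j$, the orbits issued from $\Lambda$ stay in the compact set $\{H\le a+2\}$. By Theorem \ref{spectral}, $(\varphi^t_{H_j}\Lambda)_j$ is a Cauchy sequence and its limit does not depend on the approximation. Pointwise limits of isometries extend to $\hLL$ and are compatible with composition, which gives the group law. Continuity in $t$ follows from $d(\Phi^t_H\Lambda,\Lambda)\le|t|\sup_\Lambda|H|$, and the last assertion from a diagonal argument.
\end{proof}

For a word $w$ we set $\Phi_w:=\Phi_{H_m}^{t_m}\circ\dots\circ\Phi_{H_1}^{t_1}$. The {\em graph selector} of $\Lambda$ is the function whose value at $x$ is the minimax of $F(x,\cdot)$. It is $1$--Lipschitz as a map from $\LL$ to $C(\T^n)$, so it is defined on $\hLL$. The variational solution of \eqref{HJ} is the graph selector of $\Phi^t_H\Lambda_{u_0}$.

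\subsection{A minimax formula linking the two theories}\label{sec link}

Fix $\Lambda_0,\Lambda_1\in\LL$, generating functions $F_0,F_1$ for them, and a sign $\pm$. Write $\zeta=(\xi,\eta)$ and
$$
B(x,y,\zeta):=F_0(x,\xi)-F_1(y,\eta).
$$
After a linear change of variables, $\zeta=(\zeta^+,\zeta^-)$ ranges in a space $E=E^+\oplus E^-$, and $B$ differs from $|\zeta^+|^2-|\zeta^-|^2$ by a function bounded in $C^1$. Fix $\rho>0$ so large that $r\mapsto B(x,y,\zeta^+,r\zeta^-)$ is strictly decreasing on $[1,+\infty)$ whenever $|\zeta^-|\ge\rho$. Let $o$ be the generator of the homology of the pair $(E^-,\{|\zeta^-|\ge\rho\})$.

\begin{df}
A {\em linking family} for a word $w$ consists of a compact polyhedron $P$ and of continuous maps $\theta\mapsto\gamma_\theta\in C([0,T_w],\T^n)$ and $\theta\mapsto\zeta_\theta\in E$ on $P$, such that the curves $\gamma_\theta$ are equi--Lipschitz and the map
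$$
\theta\mapsto\big(\gamma_\theta(T_w),\zeta^-_\theta\big),\qquad
\big(P,\{|\zeta^-_\theta|\ge\rho\}\big)\to\T^n\times\big(E^-,\{|\zeta^-|\ge\rho\}\big),
$$
has the class $a_\pm\times o$ in its image in homology. The {\em value} of the family is
$$
\sup_{\theta\in P}\Big(A_w(\gamma_\theta)+B\big(\gamma_\theta(0),\gamma_\theta(T_w),\zeta_\theta\big)\Big).
$$
\end{df}

The homological condition and the term $B$ involve only $\zeta_\theta$ and the end points of $\gamma_\theta$. We are therefore free to replace the curves by any other continuous equi--Lipschitz family with the same end points, possibly for another word.

\begin{pr}\label{minimax}
Let $w$ be a word and let $c:=c_\pm(\Phi_w\Lambda_0,\Lambda_1)$.
\begin{itemize}
\item[(i)] Every linking family for $w$ has value at least $c$.
\item[(ii)] For every $\e>0$ there is a linking family for $w$ with value at most $c+\e$, with $\dim P\le n+\dim E^-$, and whose curves are $R$--Lipschitz. The constant $R$ depends only on an upper bound for $|p|$ on $\Lambda_0$, on the number of letters of $w$, and on functions $\alpha,\beta$ for which these letters satisfy \eqref{bounds}.
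\end{itemize}
\end{pr}

The proof is in the Appendix. What matters is that the dimension and the speed in (ii) depend neither on $\e$, nor on the durations, nor on the regularity of the Hamiltonians. A first consequence is a form of Zhukovskaya's theorem.

\begin{co}\label{easy}
For all words $w,w'$ and every smooth function $u$,
$$
\|S_wu-S_{w'}u\|_\infty\le d(\Phi_w\Lambda_u,\Phi_{w'}\Lambda_u).
$$
\end{co}

\begin{proof}
Take $F_0=u$ and $F_1=v$ with $v$ smooth, and the sign $-$. Then $E=\{0\}$ and any single Lipschitz curve is a linking family, so $c_-(\Phi_w\Lambda_u,\Lambda_v)=\min(S_wu-v)$. Hence $\min(S_wu-v)$ and $\min(S_{w'}u-v)$ differ by at most $d(\Phi_w\Lambda_u,\Phi_{w'}\Lambda_u)$. By density this holds for every continuous $v$. Now choose $v=S_{w'}u$ and $v=S_wu$.
\end{proof}

\section{The multi--time Hamilton--Jacobi equation}

In this section $H$ and $G$ are convex Hamiltonians. By uniqueness for each of the two equations, \eqref{MT} has a viscosity solution with Lipschitz datum $u_0$ exactly when
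\begin{equation}\label{commute}
S^t_HS^s_Gu_0=S^s_GS^t_Hu_0\qquad\hbox{for all $t,s>0$},
\end{equation}
see \cite{BT,DZ15}. Our main result is the following.

\begin{Th}\label{main}
Let $H$ and $G$ be convex Hamiltonians on $\T^n\times\R^n$. The following are equivalent:
\begin{itemize}
\item[(i)] the multi--time equation \eqref{MT} has a viscosity solution for every Lipschitz initial datum;
\item[(ii)] $\Phi^t_H\circ\Phi^s_G=\Phi^s_G\circ\Phi^t_H$ on $\hLL$ for all $t,s\in\R$.
\end{itemize}
When they hold, $\Phi^t_H\circ\Phi^t_G=\Phi^t_{H+G}$ for every $t\in\R$.
\end{Th}

\begin{rem}\label{remark}
Condition (ii) is the $c$--commutation of \cite{CV}, written for coercive Hamiltonians and with the primitives recorded. It follows from $C^0$--commutation by Theorem \ref{spectral}, since in the smooth case $\varphi^{-s}_G\varphi^t_H\varphi^s_G$ is the flow of $H\circ\varphi^s_G$. The implication from (ii) to (i) is essentially the argument of \cite{CV}; the new one is the converse.

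Note that (ii) concerns times of both signs. So (i) provides a variational solution, namely the graph selector of $\Phi^t_H\Phi^s_G\Lambda_{u_0}$, on the whole plane of times. In particular it provides one for the convex--concave pair $(H,-G)$, which in general has no viscosity solution \cite{DZ15}.
\end{rem}

We need two lemmas. The first one is the only place where (i) is used. It relies on the usual identification of a monotone semigroup from its generator \cite{AGLM}.

\begin{lm}\label{sum}
Assume (i) and set $K:=H+G$. Then $h_{K^\tau}=h_{G^\tau H^\tau}=h_{H^\tau G^\tau}$ for every $\tau>0$.
\end{lm}

\begin{proof}
By \eqref{commute}, the operators $U^t:=S^t_GS^t_H=S^t_HS^t_G$ form a semigroup. They are monotone and commute with constants, hence are nonexpansive. Apply \eqref{expansion} twice, replacing $H(\cdot,D\psi)$ by a mollification in between. This gives $U^t\psi=\psi-tK(\cdot,D\psi)+o(t)$, uniformly for $\psi$ in a bounded subset of $C^2(\T^n)$.

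Let $u_0$ be Lipschitz, and let a smooth function $\psi$ touch $U^tu_0(x)$ from above at $(t_0,x_0)$, with $t_0>0$. We may assume that it lies above on $[t_0/2,t_0]\times\T^n$. For small $\delta>0$,
$$
\psi(t_0,x_0)\le U^\delta\big(\psi(t_0-\delta,\cdot)\big)(x_0)=\psi(t_0-\delta,x_0)-\delta K\big(x_0,D_x\psi(t_0,x_0)\big)+o(\delta).
$$
So $U^tu_0$ is a subsolution of \eqref{HJ} for $K$, and in the same way it is a supersolution. By uniqueness $U^t=S^t_K$, and we conclude with \eqref{kernel}.
\end{proof}

Minimizers cannot be chosen continuously with respect to their end points. The second lemma says that, for a chain of $N$ short minimizers depending on $k$ parameters, continuity has to be paid for on $k$ links only, however large $N$ is. For a word $b$, we denote by $b^N$ the word $b$ repeated $N$ times, and we set
$$
\omega_b(R,r):=\sup\big\{|L(x,v)-L(x',v)|:\ |v|\le R,\ |x-x'|\le r\big\},
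$$
where $L$ ranges over the Lagrangians of the letters of $b$.

\begin{lm}\label{gluing}
Given $\alpha,\beta$ and $R>0$, there are $R'\ge R$ and $\tau_0>0$ with $4R'\tau_0<1$ and with the following properties. Let $0<\tau\le\tau_0$, and let $b$ be a word with one or two letters, each of duration $\tau$ and satisfying \eqref{bounds}.
\begin{itemize}
\item[(i)] If $|x-y|\le R\tau$, the minimizers for $h_b(x,y)$ are $(R'-1)$--Lipschitz.
\item[(ii)] Let $P$ be a compact metric space of covering dimension at most $k$, and let $x_0,\dots,x_N:P\to\T^n$ be continuous maps with $|x_i-x_{i-1}|\le R\tau$. For every $\e>0$ there is a continuous family $(\gamma_\theta)_{\theta\in P}$ of $R'$--Lipschitz curves on $[0,NT_b]$ such that $\gamma_\theta(iT_b)=x_i(\theta)$ for all $i$ and
$$
A_{b^N}(\gamma_\theta)\le\sum_{i=1}^Nh_b\big(x_{i-1}(\theta),x_i(\theta)\big)+\e+2k\tau\,\omega_b(R',4R'\tau).
$$
\end{itemize}
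\end{lm}

\begin{proof}
(i) Using a straight segment we get $h_b(x,y)\le C\tau$, with $C$ depending only on $R,\alpha,\beta$. The Lagrangians are bounded below, so the part of a minimizer that corresponds to one letter is a minimizer with action at most $C'\tau$. Proposition \ref{classical} gives $R'$, which we may take larger than $R$, and we then choose $\tau_0<1/(4R')$.

(ii) Let $v_i(\theta)\in\R^n$ be the shortest vector from $x_{i-1}(\theta)$ to $x_i(\theta)$, which depends continuously on $\theta$. We look for the $i$--th piece of $\gamma_\theta$ in the form $x_{i-1}(\theta)+g_i$, where $g_i:[0,T_b]\to\R^n$ goes from $0$ to $v_i(\theta)$. Minimizers are of this form, since their length is less than $1/2$.

Fix $\theta_0\in P$ and choose a minimizer for each $i$. For $\theta$ near $\theta_0$, correct its end point by adding a linear function of time. As the Lagrangians and $h_b$ are continuous, the resulting curves are $R'$--Lipschitz and minimize up to $\e/N$ on a neighborhood of $\theta_0$. Refining these neighborhoods, we get a finite open cover $U_1,\dots,U_l$ of $P$, in which no point belongs to more than $k+1$ sets, and such curves $g^j_i(\theta)$ depending continuously on $\theta\in U_j$.

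Let $(\lambda_j)$ be a partition of unity subordinate to this cover. Divide $[0,N]$ into consecutive intervals $J_1(\theta),\dots,J_l(\theta)$ of lengths $N\lambda_1(\theta),\dots,N\lambda_l(\theta)$, and set
$$
\mu_{ij}(\theta):=\hbox{length of }[i-1,i]\cap J_j(\theta),\qquad
g_i(\theta):=\sum_{j}\mu_{ij}(\theta)\,g^j_i(\theta).
$$
The weights are continuous, $\mu_{ij}$ is supported in $U_j$, and $\sum_j\mu_{ij}=1$. So $g_i(\theta)$ depends continuously on $\theta$, is $R'$--Lipschitz and has the right end points.

For a given $\theta$, at most $k+1$ of the intervals $J_j$ have positive length, so there are at most $k$ division points inside $(0,N)$. Hence, for all but at most $k$ indices $i$, one weight equals $1$ and $g_i$ minimizes up to $\e/N$. For the remaining indices we have $|g_i-g^j_i|\le4R'\tau$, and convexity in the velocity gives
$$
L(x_{i-1}+g_i,\dot g_i)\le\sum_j\mu_{ij}L(x_{i-1}+g_i,\dot g^j_i)\le\sum_j\mu_{ij}L(x_{i-1}+g^j_i,\dot g^j_i)+\omega_b(R',4R'\tau).
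$$
Integrating over a time $T_b\le2\tau$ and summing over $i$, we obtain the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (ii) holds, Corollary \ref{easy} gives \eqref{commute} for smooth $u_0$, and then for Lipschitz $u_0$ by density.

Assume (i). Set $K:=H+G$ and choose $\alpha,\beta$ valid for $H$, $G$ and $K$. Fix $t>0$, two elements $\Lambda_0,\Lambda_1\in\LL$ and a sign, and let $k:=n+\dim E^-$. For a large integer $m$, put $\tau:=t/m$ and
$$
w_i:=G^{i\tau}K^{t-i\tau}H^{i\tau},\qquad c_i:=c_\pm(\Phi_{w_i}\Lambda_0,\Lambda_1),\qquad 0\le i\le m .
$$
Thus $\Phi_{w_0}=\Phi^t_K$ and $\Phi_{w_m}=\Phi^t_H\Phi^t_G$. These words have at most three letters, so the constant $R$ of Proposition \ref{minimax} can be taken independent of $i$ and $m$.\smallskip

{\em Step 1: exchanges.} Let $b$ and $b'$ be any two of the words $K^\tau$, $G^\tau H^\tau$, $H^\tau G^\tau$. Suppose we are given a linking family of dimension at most $k$, made of $R_0$--Lipschitz curves, for a word of the form $w\,b^N\,w'$. Let $x_0(\theta),\dots,x_N(\theta)$ be the positions of $\gamma_\theta$ at the ends of the $N$ copies of $b$. They satisfy $|x_i-x_{i-1}|\le2R_0\tau$. Apply Lemma \ref{gluing} to these points and to $b'$, with $2R_0$ in place of $R$, and substitute the curve it provides for the part of $\gamma_\theta$ that corresponds to $b^N$.

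The result is a linking family for $w\,(b')^N\,w'$, with the same $P$, whose curves are $R_0'$--Lipschitz. Here $R_0'$ depends only on $R_0,\alpha,\beta$. The part we removed had action at least $\sum_ih_b(x_{i-1},x_i)$, and $h_b=h_{b'}$ by Lemma \ref{sum}. Therefore the value has increased by at most
$$
\e+2k\tau\,\omega_{b'}(R_0',4R_0'\tau),
$$
where $\e>0$ is arbitrary. We call this operation an {\em exchange}.\smallskip

{\em Step 2: one round.} Let $0\le i<m$ and $N:=m-i$. Since
$$
G^{i\tau}\,(G^\tau H^\tau)^N\,H^{i\tau}=G^{(i+1)\tau}\,(H^\tau G^\tau)^{N-1}\,H^{(i+1)\tau},
$$
we can pass from $w_i$ to $w_{i+1}$ by two exchanges: first replace $(K^\tau)^N$ by $(G^\tau H^\tau)^N$, then replace $(H^\tau G^\tau)^{N-1}$ by $(K^\tau)^{N-1}$. The second exchange is void when $N=1$. The opposite exchanges lead from $w_{i+1}$ to $w_i$.

In either direction, start from a family given by Proposition \ref{minimax}(ii), perform the two exchanges, and apply Proposition \ref{minimax}(i). All the curves involved are $R''$--Lipschitz, for a constant $R''$ independent of $i$ and $m$. Letting $\e\to0$, we find for large $m$ that
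$$
|c_{i+1}-c_i|\le4k\tau\,\omega(\tau),
$$
where $\omega(\tau)$ is the largest of the numbers $\omega_b(R'',4R''\tau)$ for the three words $b$ above. It tends to $0$ with $\tau$, because $L_H$, $L_G$ and $L_K$ are continuous.\smallskip

{\em Step 3: conclusion.} Summing over $i$ gives $|c_m-c_0|\le4kt\,\omega(t/m)$. The left--hand side and $k$ do not depend on $m$, hence
$$
c_\pm(\Phi^t_H\Phi^t_G\Lambda_0,\Lambda_1)=c_\pm(\Phi^t_K\Lambda_0,\Lambda_1)\qquad\hbox{for all $\Lambda_0,\Lambda_1\in\LL$}.
$$
Now let $\Lambda_1$ tend to $\Phi^t_K\Lambda_0$ in $\hLL$. The right--hand side tends to $0$ for both signs, so $d(\Phi^t_H\Phi^t_G\Lambda_0,\Phi^t_K\Lambda_0)=0$. By density, and since $H$ and $G$ play the same role,
$$
\Phi^t_H\Phi^t_G=\Phi^t_K=\Phi^t_G\Phi^t_H\qquad\hbox{for every $t>0$}.
$$
Taking inverses, we get the same identity for $t<0$. It follows that $\Phi^{it}_H$ commutes with $\Phi^{jt}_G$ for all $i,j\in\Z$ and all $t$, and (ii) follows by continuity.
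\end{proof}

Condition (i) refers to the projection onto $\T^n$, which symplectic maps do not preserve. Condition (ii) does not refer to it, and this has the following consequence.

\begin{co}\label{invariance}
Let $\Psi$ be a locally uniform limit of compactly supported Hamiltonian diffeomorphisms of $\T^n\times\R^n$. Assume that $H$, $G$, $H\circ\Psi$ and $G\circ\Psi$ are convex Hamiltonians. If \eqref{MT} is solvable for all Lipschitz data for the pair $(H,G)$, then the same is true for the pair $(H\circ\Psi,G\circ\Psi)$.
\end{co}

\begin{proof}
Let $\psi_j\to\Psi$ be as in the statement. The identity $\Phi^t_{H\circ\psi_j}=\psi_j^{-1}\Phi^t_H\psi_j$ holds for smooth Hamiltonians, and hence for $H$ by approximation. The same is true for $G$. By Theorem \ref{main}, the flows of $H\circ\psi_j$ and $G\circ\psi_j$ commute. By Lemma \ref{flow}, so do those of $H\circ\Psi$ and $G\circ\Psi$, and we apply Theorem \ref{main} once more.
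\end{proof}

For locally Lipschitz Hamiltonians the Poisson bracket exists almost everywhere. One could hope to replace (ii) by its vanishing, all the more because the flows of two Lipschitz vector fields commute as soon as their Lie bracket vanishes almost everywhere \cite{RS}. We close the section by showing that this is not possible. A failure of the same flavor, for non--Lipschitz vector fields, appears in \cite{RST}.

\begin{Th}\label{example}
There are two locally Lipschitz Hamiltonians on $\T^2\times\R^2$, strictly convex and superlinear in the momentum, whose Poisson bracket vanishes almost everywhere, and for which \eqref{MT} has no viscosity solution with $u_0=0$. In particular their flows do not commute, and they do not $C^0$--commute.
\end{Th}

The construction uses a Lipschitz analogue of the pendulum. Almost every orbit goes past its saddle in a bounded time, whereas a minimizer can stay there.

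\begin{proof}
Denote the position by $(x,y)$, with $x\in[-\frac12,\frac12]$, and the momentum by $(p,q)$. Let $r:=|x|+|p|$, and let $I$ be the convex function on $[0,+\infty)$ with $I(0)=0$ and $I'(r)=\min\{2r,1\}$. Where $r>0$, set
$$
\vartheta:=\frac{x\,\mathrm{sgn}(p)}{I'(r)}\quad\bmod 1 .
$$
Both one--sided limits of $\vartheta$ are $\frac12$ modulo $1$ along $\{p=0\}$ and along $\{|x|=\frac12\}$. So $\vartheta$ is a well--defined locally Lipschitz map from $\{r>0\}$ to $\R/\Z$. The Hamiltonian vector field of $r$ preserves $r$ and has $\dot x=\mathrm{sgn}(p)$. Therefore $\{I(r),\vartheta\}=1$ almost everywhere.

Let $\chi$ be a smooth function supported in $(-\frac14,\frac14)$ with $\chi(0)=1$, and define
\begin{align*}
H&:=\big(I(r)+|q+1|\big)^2,\\
f&:=\chi(r-\tfrac12)\,\chi(q)\,\sin2\pi(\vartheta-y),\\
G&:=f+C\big(r+(r-\tfrac12)_++r^2+q^2\big).
\end{align*}
These functions are locally Lipschitz, $H$ and $G$ are superlinear, and $H$ is convex in $(p,q)$. For fixed $(x,y)$, the lines $p=0$ and $|p|=\frac12-|x|$ cut the $(p,q)$--plane into regions where $f$ is smooth, with first and second derivatives bounded independently of $(x,y)$. In these regions the function multiplying $C$ has Hessian $2\,\mathrm{Id}$, and across each line its $p$--derivative jumps upwards by at least $1$. Hence $G$ is strictly convex in $(p,q)$ when $C$ is large, and we fix such a $C$.

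Both $H$ and $G-f$ are functions of $r$ and $q$, so their bracket vanishes almost everywhere. Near the support of $f$, $H$ is the square of $I(r)+q+1$, whose brackets with $r$, $q$ and $\vartheta-y$ vanish almost everywhere. Thus $\{H,G\}=0$ almost everywhere.

Suppose that \eqref{commute} holds for $u_0=0$. Since $H(x,y,0,0)=(1+x^2)^2\le c:=(5/4)^2$, we have $S^t_H0\ge-ct$. For $s>0$, the function $v:=S^s_G0$ then satisfies
$$
S^t_Hv=S^s_GS^t_H0\ge v-ct\qquad\hbox{for all $t>0$},
$$
so that $H(x,y,Dv)\le c$ almost everywhere. As $I(r)\ge x^2$, this gives $\partial_yv\le\frac14-x^2$ almost everywhere. Letting $x\to\frac12$, we see that the periodic function $v(\frac12,\cdot)$ is nonincreasing, hence constant. This holds for every $s>0$, so $G(\frac12,y,0,0)$ is independent of $y$ by \eqref{expansion}. But it equals $\sin2\pi(\frac12-y)$ plus a constant, a contradiction.

Finally, $H+\e G$ is strictly convex for $\e>0$, and its bracket with $G$ vanishes almost everywhere. By stability of viscosity solutions, \eqref{commute} fails for $(H+\e G,G)$ and $u_0=0$ when $\e$ is small. This is the required pair. The last assertion follows from Theorem \ref{main} and Remark \ref{remark}.
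\end{proof}

\section{Convergence of the solutions and convergence of the flows}

We now consider sequences of convex Hamiltonians that need not converge uniformly, and are allowed to oscillate in $x$ in an arbitrary way.

\begin{Th}\label{convergence}
Let $H_j$ and $H$ be convex Hamiltonians satisfying \eqref{bounds} with the same $\alpha,\beta$. The following are equivalent:
\begin{itemize}
\item[(i)] $S^t_{H_j}u_0\to S^t_Hu_0$ uniformly on $\T^n$, for every $t>0$ and every Lipschitz $u_0$;
\item[(ii)] $\Phi^t_{H_j}\Lambda\to\Phi^t_H\Lambda$ in $\hLL$, for every $t\in\R$ and every $\Lambda\in\hLL$.
\end{itemize}
In this case, for each $t>0$, the convergence in (ii) is uniform over all $\Lambda\in\LL$ contained in a given compact set.
\end{Th}

\begin{proof}
Corollary \ref{easy} shows that (ii) implies (i). Assume (i). By \eqref{kernel} and Proposition \ref{classical}(ii),
$$
\Delta_j(\tau):=\|h_{H_j^\tau}-h_{H^\tau}\|_\infty\longrightarrow0\qquad\hbox{as $j\to\infty$, for each $\tau>0$}.
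$$
Fix $t>0$, a compact subset of $\T^n\times\R^n$ and a sign. For $\Lambda_0\in\LL$ contained in that set and any $\Lambda_1\in\LL$, put
$$
c_j:=c_\pm(\Phi^t_{H_j}\Lambda_0,\Lambda_1),\qquad c:=c_\pm(\Phi^t_H\Lambda_0,\Lambda_1).
$$
Let $R$ be given by Proposition \ref{minimax}, and $R',\tau_0$ by Lemma \ref{gluing}. They do not depend on $j$, $\Lambda_0$ or $\Lambda_1$.

Choose an integer $N$ with $\delta:=t/N\le\tau_0$. Let $\Pi$ be the space of $R$--Lipschitz curves $\sigma:[0,t]\to\T^n$ with constant velocity on each interval $[(i-1)\delta,i\delta]$. It is compact, of dimension $k=n(N+1)$. We claim that every $\sigma\in\Pi$ satisfies
\begin{equation}\label{polygon}
A_{H^t}(\sigma)\le\sum_{i=1}^Nh_{H^\delta}\big(\sigma((i-1)\delta),\sigma(i\delta)\big)+\kappa(\delta),\qquad\kappa(\delta):=2t\,\omega_{H^\delta}(R',R'\delta).
\end{equation}
Indeed, a minimizer joining two consecutive vertices is $R'$--Lipschitz and has the same displacement as the corresponding side of $\sigma$. Freezing the position at the first vertex changes each of the two actions by at most $\delta\,\omega_{H^\delta}(R',R'\delta)$, and for the frozen Lagrangian the side is minimizing by Jensen's inequality. Note that $\kappa(\delta)\to0$ as $\delta\to0$.

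For an $R$--Lipschitz curve $\gamma$, let $\pi\gamma\in\Pi$ be the inscribed polygon, which depends continuously on $\gamma$. By \eqref{polygon},
\begin{equation}\label{inscribed}
A_{H^t}(\pi\gamma)\le A_{H^t}(\gamma)+\kappa(\delta),\qquad
A_{H^t}(\pi\gamma)\le A_{H_j^t}(\gamma)+N\Delta_j(\delta)+\kappa(\delta).
\end{equation}
Apply $\pi$ to a family given by Proposition \ref{minimax}(ii) for $H_j^t$. The second inequality and Proposition \ref{minimax}(i) yield
$$
c\le c_j+N\Delta_j(\delta)+\kappa(\delta).
$$

For the opposite bound, take an integer $m$ with $\tau:=t/m\le\tau_0$. Apply Lemma \ref{gluing} with $P=\Pi$, with the points $x_i(\sigma)=\sigma(i\tau)$ and with $b=H_j^\tau$. The numbers $\omega_b(R',4R'\tau)$ are bounded in terms of $R',\alpha,\beta$. We thus obtain a continuous map $\Gamma_j$ from $\Pi$ to $R'$--Lipschitz curves, which preserves end points and satisfies
$$
A_{H_j^t}(\Gamma_j\sigma)\le A_{H^t}(\sigma)+m\Delta_j(\tau)+Ck\tau ,
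$$
with $C$ depending only on $R',\alpha,\beta$. Apply $\Gamma_j\circ\pi$ to a family given by Proposition \ref{minimax}(ii) for $H^t$. By the first inequality in \eqref{inscribed},
$$
c_j\le c+\kappa(\delta)+m\Delta_j(\tau)+Ck\tau .
$$

None of the error terms depends on $\Lambda_0$, $\Lambda_1$ or the sign. Let $j\to\infty$, then $\tau\to0$, and finally $\delta\to0$. We obtain that $\sup|c_j-c|\to0$, the supremum being over all these choices. Letting $\Lambda_1$ tend to $\Phi^t_H\Lambda_0$ shows that $d(\Phi^t_{H_j}\Lambda_0,\Phi^t_H\Lambda_0)$ is bounded by this supremum. This proves the uniform statement. Since all the maps are isometries, the convergence extends to every element of $\hLL$ and passes to the inverses.
\end{proof}

For $H_j(x,p)=H_0(jx,p)$, condition (i) is the theorem of Lions, Papanicolaou and Varadhan \cite{LPV}, and Theorem \ref{convergence} turns it into symplectic homogenization \cite{V23} for a convex $H_0$. It does the same for any other convergence theorem for convex equations on the torus, provided the bounds \eqref{bounds} are uniform and the limit Hamiltonian is continuous.\smallskip

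We end with two questions that our arguments do not settle. First, we do not know whether the conditions of Theorem \ref{main} imply $C^0$--commutation, that is, the existence of smooth approximations with uniformly small brackets. The proof controls families of curves of bounded dimension, while such approximations would have to control orbits of unbounded index. Second, the continuity of the limit is used in \eqref{polygon}, and a $\Gamma$--limit of continuous actions may have a discontinuous Lagrangian. We do not know whether the flows still converge in that case.

\appendix
\section{}

We prove here Proposition \ref{minimax}, with the notation of Section \ref{sec link}. Write $w=H_1^{t_1}\cdots H_m^{t_m}$, $T:=T_w$ and $L_i:=L_{H_i}$.\smallskip

{\em Step 1: regular Lagrangians.} Call a Lagrangian {\em regular} if it is smooth, if $\partial^2_{vv}L$ is positive definite, and if $L=A|v|^2+A'$ for large $|v|$, with constants $A>0$ and $A'$. Each $L_i$ is a locally uniform limit of regular Lagrangians $L^j_i$. To see this, mollify $L_i$ and add a small multiple of $|v|^2$. Then, near the boundary of a large ball, pass to a steep function $A|v|^2+A'$ by means of a regularized maximum.

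By convexity and by the superlinearity of $L_i$, for bounded $p$ and large $j$ the suprema defining the corresponding Hamiltonians $H^j_i$ are attained in a common ball. So $H^j_i\to H_i$ locally uniformly. If $w_j$ denotes the word with letters $H^j_i$ and durations $t_i$, Lemma \ref{flow} gives
\begin{equation}\label{approx}
c_\pm(\Phi_{w_j}\Lambda_0,\Lambda_1)\longrightarrow c .
\end{equation}

{\em Step 2: broken extremals.} In this step we assume that the Lagrangians of $w$ are regular, and we use the method of broken geodesics \cite{Ch,Zh}, see also \cite{Ro1}. The Hamiltonians are uniformly convex with bounded second derivatives. Hence there is a subdivision of $[0,T]$ into $N$ intervals, containing the switching times of $w$, with the following property. On each interval, any two points of $\R^n$ are joined by exactly one extremal of the lifted Lagrangian; this extremal minimizes the action and depends smoothly on its end points.

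For $y\in\T^n$ and $z=(z_1,\dots,z_N)\in(\R^n)^N$, let $\gamma_{y,z}$ be the broken extremal that ends at $y$ and has successive displacements $z_1,\dots,z_N$. Its action differs from a positive definite quadratic form in $z$ by a function bounded in $C^1$, because extremals with a large displacement are straight lines. Consequently $F_0(\gamma_{y,z}(0),\xi)+A_w(\gamma_{y,z})$ is a generating function quadratic at infinity for $\Phi_w\Lambda_0$, with fiber variables $(\xi,z)$. So $c$ is the minimax value associated with $a_\pm$ of the function
$$
W(y,z,\zeta):=A_w(\gamma_{y,z})+B\big(\gamma_{y,z}(0),y,\zeta\big)\qquad\hbox{on $X:=\T^n\times(\R^n)^N\times E$}.
$$
The negative space of its quadratic part is $E^-$, whatever $N$ is.

Let $X_0:=\{|\zeta^-|\ge\rho\}\subset X$. The projection $(y,z,\zeta)\mapsto(y,\zeta^-)$ identifies the homology of $(X,X_0)$ with that of $\T^n\times(E^-,\{|\zeta^-|\ge\rho\})$. Since $W$ is bounded below outside $X_0$, we have $\{W\le-\ell\}\subset X_0$ for large $\ell$. By the choice of $\rho$, dilating $\zeta^-$ retracts $X_0\cap\{W\le\lambda\}$ by deformation onto $\{W\le-\ell\}$, for every $\lambda\in[-\ell,+\infty]$. In the definition of the minimax we can therefore replace this low sublevel by $X_0$, and we get
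\begin{equation}\label{finite}
c=\inf\big\{\lambda:\ a_\pm\times o\hbox{ is represented by a cycle of $(X,X_0)$ lying in }\{W\le\lambda\}\big\}.
\end{equation}

{\em Step 3: proof of (i).} Suppose first that the Lagrangians are regular. Given a linking family, replace each $\gamma_\theta$ by the broken extremal with the same end point and the same displacements on the intervals of the subdivision. This does not increase the action and defines a continuous map from $P$ to $X$. By the linking condition, the image of this map carries the class $a_\pm\times o$. So the value of the family is at least $c$, by \eqref{finite}. In general, $A_{w_j}\to A_w$ uniformly on an equi--Lipschitz family, and we conclude with \eqref{approx}.\smallskip

{\em Step 4: proof of (ii).} Apply the confinement argument of Lemma \ref{flow} to each letter in turn. For large $j$, the trajectories issued from $\Lambda_0$ along the word $w_j$ remain in a set $\{|p|\le r_0\}$. By convexity, $|\partial_pH^j_i|<R_0$ on this set. Both $r_0$ and $R_0$ depend only on the quantities listed in the statement. Fix $j$ so large that, in addition,
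$$
c_\pm(\Phi_{w_j}\Lambda_0,\Lambda_1)\le c+\e,\qquad|L^j_i-L_i|\le\e/T\quad\hbox{for $|v|\le R_0+2$}.
$$

Choose a smooth convex function $\psi(v)$ that vanishes for $|v|\le R_0$, equals $|v|^2$ minus a constant for large $|v|$, and satisfies $\psi(v)\ge(|v|-R_0-1)_+$. For $\nu>0$ the Lagrangians $L^j_i+\nu\psi$ are regular, and their Hamiltonians coincide with $H^j_i$ near $\{|p|\le r_0\}$. The word they form thus sends $\Lambda_0$ to $\Phi_{w_j}\Lambda_0$, for every $\nu$.

Apply \eqref{finite} to this word. It gives a singular cycle of $(X,X_0)$, of dimension at most $n+\dim E^-$, that represents $a_\pm\times o$ and lies in $\{W\le c+2\e\}$. Subdivide it finely and discard the simplices contained in $X_0$. The class is unchanged, and the cycle now lies in $\{|\zeta^-|\le\rho+1\}$. Gluing its simplices along their common faces, we obtain a compact polyhedron $P$ of the same dimension and a linking family of broken extremals $\gamma_\theta$. Their velocities depend continuously on $\theta$ in $L^\infty$, and
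$$
A_{w_j}(\gamma_\theta)+\nu\int_0^T\psi(\dot\gamma_\theta)\,dr+B\big(\gamma_\theta(0),\gamma_\theta(T),\zeta_\theta\big)\le c+2\e .
$$
The action $A_{w_j}$ is bounded below, and so is $B$ on $\{|\zeta^-|\le\rho+1\}$. If $\mathrm{pr}$ denotes the projection of $\R^n$ onto the ball of radius $R_0+1$, it follows that
$$
\int_0^T|\dot\gamma_\theta-\mathrm{pr}(\dot\gamma_\theta)|\,dr\le\frac C\nu ,
$$
with $C$ independent of $\theta$ and $\nu$.

Let $\tilde\gamma_\theta$ be the curve that starts at $\gamma_\theta(0)$ and has velocity
$$
\mathrm{pr}(\dot\gamma_\theta)+\frac1T\int_0^T\big(\dot\gamma_\theta-\mathrm{pr}(\dot\gamma_\theta)\big)\,dr .
$$
It has the same end points as $\gamma_\theta$ and depends continuously on $\theta$. Moreover $\tilde\gamma_\theta-\gamma_\theta$ and $\dot{\tilde\gamma}_\theta-\mathrm{pr}(\dot\gamma_\theta)$ are uniformly $O(1/\nu)$. In particular $\tilde\gamma_\theta$ is $(R_0+2)$--Lipschitz for large $\nu$. By convexity,
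$$
L^j_i(x,v)\ge L^j_i\big(x,\mathrm{pr}(v)\big)-C'|v-\mathrm{pr}(v)|,
$$
with $C'$ independent of $\nu$. Hence $A_{w_j}(\tilde\gamma_\theta)\le A_{w_j}(\gamma_\theta)+O(1/\nu)$, while $A_w(\tilde\gamma_\theta)\le A_{w_j}(\tilde\gamma_\theta)+\e$ by the choice of $j$. For large $\nu$, the curves $\tilde\gamma_\theta$ therefore form a linking family for $w$ of value at most $c+4\e$. As $\e$ is arbitrary, this proves (ii) with $R:=R_0+2$.\qed

\end{document}
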